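\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{tikz}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Rem}{Remark}

\newcommand{\z}{\mathbb{Z}}
\newcommand{\tp}{^{\mathsf T}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Matching formulas in affine rank two]{A short proof of the matching formulas for rank-two cluster algebras of affine type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\rm 2020} {\it Mathematics Subject Classification}. 13F60, 05C70}

\begin{abstract}
Musiker and Propp expressed the cluster variables of the rank-two cluster algebras of affine type as weighted sums over the perfect matchings of explicit graphs. We give a short, self-contained proof of their theorem. In the difficult case, the $(1,4)$ recurrence, cutting every octagon of their graphs in half leaves two paths and copies of a single ten-vertex graph. Its $2\times2$ transfer matrix is, up to a scalar, a quarter turn plus a symmetric matrix of rank one. Both exchange relations, for indices of either sign, follow by taking two dot products.
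\end{abstract}

\maketitle \tableofcontents

\section{Introduction}

Fix positive integers $b,c$ and indeterminates $x_1,x_2$. The \emph{$(b,c)$-recurrence}
\begin{equation}\label{rec}
x_{n-2}\,x_n=\begin{cases} x_{n-1}^b+1 & \text{for $n$ odd},\\ x_{n-1}^c+1 & \text{for $n$ even}\end{cases}
\end{equation}
defines rational functions $x_n$ for all $n\in\z$, the cluster variables of a cluster algebra of rank two. They are subtraction-free and hence nonzero, so any two consecutive terms determine the rest. Fomin and Zelevinsky \cite{FZ} proved that each $x_n$ is a Laurent polynomial in $x_1,x_2$ and conjectured that its coefficients are positive. This was established for the affine cases $bc=4$ by Sherman and Zelevinsky \cite{SZ}, and is now known for all $b,c$ (see \cite{LS} and the references there).

For $bc=4$, Musiker and Propp \cite{MP} showed that the coefficients count perfect matchings.

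\begin{Def}
A \emph{perfect matching} of a graph is a set of edges covering every vertex exactly once. If the edges carry weights, the \emph{matching sum} of the graph is the sum, over its perfect matchings, of the product of the weights of the edges used.
\end{Def}

For each of the cases $(2,2)$ and $(1,4)$ they constructed weighted graphs $G_n$, $n\in\z\setminus\{1,2\}$, and proved that
$$x_n=p_n/m_n,$$
where $p_n$ is the matching sum of $G_n$ and $m_n$ is a monomial recording its cells \cite[Theorems 1 and 4]{MP}. These statements are Theorems \ref{22thm} and \ref{14thm} below. They cover the case $(4,1)$ too, since replacing $n$ by $3-n$ in (\ref{rec}) gives
\begin{equation}\label{recip}
x_n^{(c,b)}(x_1,x_2)=x_{3-n}^{(b,c)}(x_2,x_1).
\end{equation}

The $(2,2)$ formula is easy and has other proofs, by Caldero and Zelevinsky \cite{CZ} and by Zelevinsky \cite{Z}. For the $(1,4)$ formula, the only proof we know of is the original one. It introduces an auxiliary family of graphs and compares superpositions of matchings, passing through a proposition and five lemmas, each of which distinguishes positive from negative indices. Di Francesco and Kedem \cite{DK1,DK2} later solved the $(1,4)$ recurrence by means of a conserved quantity. Their solution is the closest to ours, since it also uses a $2\times2$ transfer matrix. However, that matrix counts weighted paths and yields every second term of the sequence, and they do not derive the formula for the graphs $G_n$.

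Our proof rests on two observations. First, although the $(1,4)$ graphs have arcs running from one octagon to the next, each octagon contains a pair of vertices that separates the graph. Cutting at these pairs reduces all the counting to four cases on one ten-vertex graph. Second, the resulting matrix acts on vectors so that the odd terms are linear forms and the even terms are squared lengths. The relation $x_{n-2}x_n=x_{n-1}^4+1$ then becomes the identity that writes a product of two sums of two squares as a sum of two squares. We need no superpositions, no auxiliary graphs and no result from the papers cited.

The transfer-matrix method itself is standard \cite[Section 4.7]{St}. The connection between half-turn symmetry and sums of two squares in the enumeration of matchings goes back to Jockusch \cite{J}, and the sum $x_{n-1}^2+x_{n+1}^2$ already occurs in the conserved quantity of \cite[Section 3.3]{DK1}.

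Section \ref{sec22} disposes of the case $(2,2)$ by a familiar argument, for which we claim no novelty. Section \ref{sec14} treats the case $(1,4)$. Section \ref{comments}, which is not needed for the proof, applies the same matrix to the remaining basis elements of the cluster algebra.

Throughout, $e_1,e_2$ are the standard column vectors, and $v\cdot v'=v\tp v'$.

\section{The $(2,2)$ case}\label{sec22}

Let $H_m$ be the grid graph with $2$ rows and $m$ columns of vertices. Its vertical edges have weight $1$. Reading its cells from the left, both horizontal edges of a cell have weight $x_2$ in the first, third, \dots\ cell, and weight $x_1$ in the second, fourth, \dots\ cell. For $n\ge3$ put $G_n=H_{2n-4}$ and $m_n=x_1^{n-2}x_2^{n-3}$. For $n\le0$, obtain $G_n$ and $m_n$ from $G_{3-n}$ and $m_{3-n}$ by exchanging $x_1$ and $x_2$.

\begin{Thm}[Musiker--Propp]\label{22thm}
If $(b,c)=(2,2)$, then $x_n=p_n/m_n$ for every integer $n\ne1,2$.
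\end{Thm}

\begin{proof}
By (\ref{recip}) we may assume $n\ge3$. Let $q_m$ be the matching sum of $H_m$, with $q_0=1$ and $q_{-1}=0$. The last column is covered by its vertical edge or by two horizontal edges, so $q_{2k+1}=q_{2k}+x_1^2q_{2k-1}$ and $q_{2k+2}=q_{2k+1}+x_2^2q_{2k}$. Hence
$$\begin{pmatrix}q_{2k}\\x_1q_{2k-1}\end{pmatrix}=(x_1x_2)^kR^ke_1,\qquad\text{where}\quad R=\frac1{x_1x_2}\begin{pmatrix}1+x_2^2&x_1\\x_1&x_1^2\end{pmatrix}.$$
Thus $h_k=x_2\,e_1\tp R^ke_1$ equals $p_{k+2}/m_{k+2}$ for $k\ge1$. Let $K$ have columns $e_1$ and $Re_1$. Since $R$ is symmetric,
$$x_2\,K\tp R^kK=\begin{pmatrix}h_k&h_{k+1}\\h_{k+1}&h_{k+2}\end{pmatrix}.$$
As $\det R=1$ and $\det K=1/x_2$, taking determinants gives $h_kh_{k+2}=h_{k+1}^2+1$. Since $h_0=x_2$ and $h_1=x_3$, we conclude that $h_k=x_{k+2}$.
\end{proof}

\section{The $(1,4)$ case}\label{sec14}

Now let $(b,c)=(1,4)$. At $x_1=x_2=1$ the terms $x_{-4},\dots,x_8$ are
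$$937,\ 14,\ 41,\ 3,\ 2,\ 1,\ 1,\ 2,\ 17,\ 9,\ 386,\ 43,\ 8857.$$
The graphs come in four families, according to the sign and parity of $n$. Their octagons are drawn with two horizontal, two vertical and four diagonal edges.

\begin{Def}\label{graphs}
The graph $G_3$ is a square. For $k\ge1$, place $k$ octagons in a row from west to east. Between each two neighbors put a square, called a \emph{link}, that shares a vertical edge with each of them. Attach a further square to one horizontal edge of each octagon, alternately below and above the row. One endpoint of this edge will be the \emph{anchor} of the octagon. Join the anchors of each two neighboring octagons by an extra edge, called an \emph{arc}.
\begin{itemize}
\item For $G_{2k+3}$, take the eastern endpoints as anchors, and attach a square to the vertical edge at each end of the row (Figure \ref{fig9}).
\item For $G_{1-2k}$, take the western endpoints as anchors, and attach nothing more.
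\end{itemize}
The anchor of an octagon and the vertex opposite to it form its \emph{diameter}. The diameter divides the octagon into a western and an eastern \emph{half}, each a path with four edges.
\begin{itemize}
\item For $G_{2k+2}$, take the part of $G_{2k+3}$ that ends at the last diameter; that is, discard the eastern half of the last octagon and the square attached to that half. Then adjoin the image of this part under the half-turn about the center of that octagon.
\item For $G_{2-2k}$, do the same starting from $G_{1-2k}$.
\end{itemize}
\end{Def}

For example, $G_4$ is an octagon with four squares attached, and $G_0$ is a bare octagon.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.62]
\foreach \s in {0,4,8}{
 \draw (\s+1,3)--(\s+2,3)--(\s+3,2)--(\s+3,1)--(\s+2,0)--(\s+1,0)--(\s,1)--(\s,2)--cycle;}
\foreach \s in {-1,3,7,11}{\draw (\s,1) rectangle (\s+1,2);}
\draw (1,-1) rectangle (2,0);
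\draw (5,3) rectangle (6,4);
\draw (9,-1) rectangle (10,0);
\draw[line width=2pt] (-1,2)--(0,2) (3,1)--(4,1) (7,2)--(8,2) (11,1)--(12,1)
 (1,0)--(1,-1) (5,3)--(5,4) (9,0)--(9,-1);
\draw (2,0) to[bend right=35] (6,3);
\draw (6,3) to[bend left=35] (10,0);
\draw[dashed,gray] (2,0)--(1,3) (6,3)--(5,0) (10,0)--(9,3);
\fill (2,0) circle (4pt) (6,3) circle (4pt) (10,0) circle (4pt);
\end{tikzpicture}
\caption{The graph $G_9$. Anchors are dotted and edges of weight $x_2$ are thick. The dashed lines mark the diameters and are not edges.}
\label{fig9}
\end{figure}

\subsection{Weighted versions of the graphs}

The diagonal edges of the octagons have weight $x_1$. Each square has one edge of weight $x_2$, chosen as follows. In a link, it is the horizontal edge that is joined by a diagonal to an endpoint of the arc passing that link. In any other square attached to an octagon, it is one of the two edges perpendicular to the shared edge. A perfect matching uses both of these or neither, so the choice does not matter. In $G_3$ it is any edge. All remaining edges, including the arcs, have weight $1$.

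\begin{Rem}
Up to reflection, these are the graphs described in \cite[Definition 2 and Sections 3.1--3.2]{MP}, where the even ones are grown outward from the central octagon. That paper conveys the position of the $x_2$-edges by an example, in which the horizontal ones alternate between top and bottom. The rule above spells out this alternation. It reproduces the polynomials tabulated there for $-3\le n\le7$.
\end{Rem}

Let $m_n=x_1^{sq(n)}x_2^{oct(n)}$, where $sq(n)$ and $oct(n)$ are the numbers of squares and octagons used to build $G_n$. Thus $m_3=x_1$, and for $k\ge1$,
\begin{equation}\label{mn}
\begin{aligned}
m_{2k+3}&=x_1^{2k+1}x_2^{k}, &\qquad m_{2k+2}&=x_1^{4k}x_2^{2k-1},\\
m_{1-2k}&=x_1^{2k-1}x_2^{k}, & m_{2-2k}&=x_1^{4k-4}x_2^{2k-1}.
\end{aligned}
\end{equation}

\begin{Thm}[Musiker--Propp]\label{14thm}
If $(b,c)=(1,4)$, then $x_n=p_n/m_n$ for every integer $n\ne1,2$.
\end{Thm}

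For $n=3$ this says that $x_3=(1+x_2)/x_1$. For the other $n$, we compute $p_n$ in Section \ref{count} and check the recurrence in Section \ref{verify}.

\subsection{The matching sums}\label{count}

Put $u=1+x_2$ and
$$T=\begin{pmatrix}u^2&x_1^2\\x_1^2(u+x_2)&x_1^4\end{pmatrix}.$$

\begin{Lem}\label{sums}
For $k\ge1$ let
$$\alpha_k=(T\tp)^{k-1}\begin{pmatrix}u^2\\x_1^2\end{pmatrix},\qquad
\beta_k=T^{k-1}\begin{pmatrix}1\\x_1^2\end{pmatrix},\qquad
\gamma=\begin{pmatrix}u\\x_1^2\end{pmatrix}.$$
Then
$$p_{2k+3}=\gamma\cdot\alpha_k,\qquad p_{2k+2}=\alpha_k\cdot\alpha_k,\qquad
p_{1-2k}=\gamma\cdot\beta_k,\qquad p_{2-2k}=\beta_k\cdot\beta_k.$$
\end{Lem}

\begin{proof}
A square other than a link has two outer vertices. They are matched either to each other, with weight $1$, or to the endpoints of the edge shared with the octagon, with weight $x_2$. We may therefore delete them and give the shared edge weight $1+x_2=u$.

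Now cut the graph at all the diameters. Its edges are partitioned into two \emph{end pieces}, which are halves of octagons, and a row of \emph{blocks}, each made of two halves joined by a link and an arc. Every half has a \emph{level} end, where its last edge is horizontal, and a \emph{slanted} end, where its last edge is diagonal. In each octagon, the level end of one half is the slanted end of the other.

The number of vertices to the west of a diameter is odd: there are $3$ for the first diameter and $8$ more for each later one. So a perfect matching covers one vertex of the diameter from the piece on its west, and the other from the piece on its east. Either both pieces cover their level ends (\emph{state $1$}), or both cover their slanted ends (\emph{state $2$}). Once the states are chosen, the pieces are matched independently.

An end piece that carried $j$ squares contributes $u^j$ in state $1$ and $x_1^2$ in state $2$. At the western end, $j=2$ for $G_{2k+3}$ and $j=0$ for $G_{1-2k}$, giving the vectors $\alpha_1$ and $\beta_1$. At the eastern end of either graph, $j=1$, giving $\gamma$.

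\begin{figure}[ht]
\begin{tikzpicture}[scale=0.95,every node/.style={font=\small}]
\draw (1,3)--(2,3)--node[below left=-2pt]{$x_1$}(3,2)--(3,1)--node[above left=-2pt]{$x_1$}(2,0);
\draw (6.5,3)--node[below]{$u$}(5.5,3)--node[above left=-2pt]{$x_1$}(4.5,2)--(4.5,1)--node[below left=-2pt]{$x_1$}(5.5,0);
\draw (3,2)--(4.5,2);
\draw[line width=2pt] (3,1)--node[below]{$x_2$}(4.5,1);
\draw (2,0) .. controls (5.5,-1.8) and (8,-0.5) .. (6.5,3);
\foreach \p in {(1,3),(2,3),(3,2),(3,1),(2,0),(6.5,3),(5.5,3),(4.5,2),(4.5,1),(5.5,0)}{\fill \p circle (1.6pt);}
\node[above] at (1,3) {$A_0$};
\node[above] at (2,3) {$A_1$};
\node[above right] at (3,2) {$A_2$};
\node[above right] at (3,1) {$A_3$};
\node[left] at (2,0) {$A_4$};
\node[above] at (6.5,3) {$B_0$};
\node[above] at (5.5,3) {$B_1$};
\node[right] at (4.5,1.9) {$B_2$};
\node[right] at (4.5,1.1) {$B_3$};
\node[above right] at (5.5,0) {$B_4$};
\end{tikzpicture}
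\caption{A block. Unlabeled edges have weight $1$.}
\label{figblock}
\end{figure}

Up to reflection, every block is the graph of Figure \ref{figblock}. It consists of a path $A_0A_1A_2A_3A_4$ with weights $1,x_1,1,x_1$, a path $B_0B_1B_2B_3B_4$ with weights $u,x_1,1,x_1$, and edges $A_2B_2$, $A_3B_3$, $A_4B_0$ with weights $1,x_2,1$. The level ends are $A_0$ and $B_0$. Give the $A$-half state $i$ and the $B$-half state $j$, delete the two ends that the block does not cover, and match the vertices of degree one. We find:
$$\begin{array}{c|c|l|l|l}
(i,j)&\text{deleted}&\text{forced edges}&\text{cycle left over}&\text{matching sum}\\ \hline
(1,1)&A_4,B_4&A_0A_1,\ B_0B_1&A_2A_3B_3B_2&u(1+x_2)\\
(1,2)&A_4,B_0&A_0A_1,\ B_1B_2,\ B_3B_4,\ A_2A_3&\text{none}&x_1^2\\
(2,1)&A_0,B_4&A_1A_2&A_3A_4B_0B_1B_2B_3&x_1(x_1u+x_1x_2)\\
(2,2)&A_0,B_0&A_1A_2,\ A_3A_4,\ B_1B_2,\ B_3B_4&\text{none}&x_1^4
\end{array}$$
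These are the entries $T_{ij}$.

The $A$-half of each block lies to the west in $G_{2k+3}$ and to the east in $G_{1-2k}$. Summing over the states of the first $k-1$ diameters, we see that the part west of the $k$th diameter contributes the vector $\alpha_k$ in the first graph and $\beta_k$ in the second. The part to the east contributes $\gamma$. In $G_{2k+2}$ and $G_{2-2k}$ the part to the east is instead the image of the western part under a half-turn. A half-turn takes level ends to level ends, so this part contributes $\alpha_k$ or $\beta_k$ again.
\end{proof}

\subsection{Proof of the two recurrences}\label{verify}

Set
$$S=\frac{T}{x_1^2x_2},\qquad w=\frac{\gamma}{x_1}=\begin{pmatrix}x_3\\x_1\end{pmatrix},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
Using $u-x_2=1$, one reads off that $T=\gamma\gamma\tp+x_1^2x_2J$ and $\det T=x_1^4x_2^2$. That is,
\begin{equation}\label{key}
S=\frac{ww\tp}{x_2}+J,\qquad S\tp=\frac{ww\tp}{x_2}-J,\qquad \det S=1.
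\end{equation}

\begin{Lem}\label{orbit}
Let $v_k=(S\tp)^ke_1$ for all $k\ge0$, or let $v_k=S^ke_2$ for all $k\ge0$. Put $f_k=x_2\,(v_k\cdot v_k)$ and $g_k=w\cdot v_k$. Then
$$g_kg_{k+1}=f_{k+1}+1\qquad\text{and}\qquad f_kf_{k+1}=g_k^4+1.$$
\end{Lem}

\begin{proof}
Let $\varepsilon=-1$ in the first case and $\varepsilon=1$ in the second. By (\ref{key}),
\begin{equation}\label{step}
x_2\,v_{k+1}=g_k\,w+\varepsilon x_2\,Jv_k.
\end{equation}
Since $\det S=1$ and $S_{12}=1/x_2$, we also have
$$v_{k+1}\cdot Jv_k=\det(v_k,v_{k+1})=\det(v_0,v_1)=-\varepsilon/x_2.$$
The dot product of (\ref{step}) with $v_{k+1}$ is therefore $f_{k+1}=g_kg_{k+1}-1$. Its dot product with $v_k$ is $x_2\,(v_k\cdot v_{k+1})=g_k^2$. Now multiply the two-square identity
$$(v_k\cdot v_k)(v_{k+1}\cdot v_{k+1})=(v_k\cdot v_{k+1})^2+\det(v_k,v_{k+1})^2$$
by $x_2^2$ to get $f_kf_{k+1}=g_k^4+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{14thm}]
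By Lemma \ref{orbit}, the sequence $f_0,g_0,f_1,g_1,\dots$ obeys the $(1,4)$-recurrence, with the $f_k$ in the even positions.

For $v_k=(S\tp)^ke_1$ it begins with $x_2,x_3$, so $f_k=x_{2k+2}$ and $g_k=x_{2k+3}$. Here $\alpha_k=(T\tp)^ke_1=x_1^{2k}x_2^k\,v_k$, and Lemma \ref{sums} gives
$$p_{2k+3}=x_1^{2k+1}x_2^k\,g_k,\qquad p_{2k+2}=x_1^{4k}x_2^{2k-1}f_k.$$

For $v_k=S^ke_2$ it begins with $x_2,x_1$, so $f_k=x_{2-2k}$ and $g_k=x_{1-2k}$. Here $\beta_k=x_1^{-2}T^ke_2=x_1^{2k-2}x_2^k\,v_k$, and Lemma \ref{sums} gives
$$p_{1-2k}=x_1^{2k-1}x_2^k\,g_k,\qquad p_{2-2k}=x_1^{4k-4}x_2^{2k-1}f_k.$$
The four monomials are those of (\ref{mn}).
\end{proof}

\begin{Rem}
At $x_1=x_2=1$ we have $\gamma=(2,1)$. The vectors $\alpha_k=(4,1),(19,5),(91,24)$ give the odd terms $9,43,206$ and the even terms $17,386,8857$. The vectors $\beta_k=(1,1),(5,4),(24,19)$ give $3,14,67$ and $2,41,937$.
\end{Rem}

\section{Comments and open problems}\label{comments}

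Besides the cluster monomials, the semicanonical and canonical bases in the $(1,4)$ case contain elements $s_k$ and $z_k$, respectively, for $k\ge1$ (see \cite{SZ} and \cite[Section 3.4]{MP}). Both sequences satisfy $y_{k+1}=zy_k-y_{k-1}$, where $z=(x_1^4+u^2)/(x_1^2x_2)$, with initial values $s_{-1}=0$, $s_0=1$ and $z_0=2$, $z_1=z$. Since $z=\tr S$ and $\det S=1$, the Cayley--Hamilton theorem gives
$$s_k=x_2\,(S^{k+1})_{12},\qquad z_k=\tr S^k.$$

If the eastern end square of $G_{2k+3}$ is removed, then $\gamma$ is replaced by $\beta_1$ in Lemma \ref{sums}. The matching sum becomes $\alpha_k\cdot\beta_1=x_1^{-2}(T^{k+1})_{12}=x_1^{2k}x_2^k\,s_k$, which recovers \cite[Theorem 5]{MP}.

Musiker and Propp asked for graphs that do the same for the $z_k$ \cite[Section 4]{MP}. The trace suggests closing the row into a ring, as is done for the band graphs of \cite{MSW}. Take $k$ copies of the block. For $1\le i<k$, join $B_0$ and $B_4$ of the $i$th copy to $A_0$ and $A_4$ of the next, respectively, by new edges of weight $1$. Then identify $B_0$ and $B_4$ of the last copy with $A_4$ and $A_0$ of the first, respectively. Call the result $N_k$. (For $k=1$, discard the loop that arises. If monomial weights are wanted, turn each edge of weight $u$ back into a square.)

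\begin{Prop}
The matching sum of $N_k$ is $x_1^{2k}x_2^k\,z_k$.
\end{Prop}

\begin{proof}
The block is bipartite, with $A_0,A_2,A_4,B_1,B_3$ as one of its two equal classes. So in a perfect matching of $N_k$, the edges within a block cover the same number $r$ of the vertices $A_0,A_4$ as of the vertices $B_0,B_4$. The two endpoints of a new edge are both covered within their blocks, or neither is. Hence $r$ is the same for all blocks, and the identification forces $r+r=2$. Each half is thus in state $1$ or $2$, and the states agree across every junction. The matching sum is therefore $\tr T^k$.
\end{proof}

Our argument depends on the graphs being repetitions of one block, and it says nothing about the cases $bc>4$, for which Musiker and Propp also asked for graphs. It would be interesting to know whether the quarter turn in (\ref{key}) has a counterpart there.

\begin{thebibliography}{99}

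\bibitem{CZ} P. Caldero and A. Zelevinsky, \emph{Laurent expansions in cluster algebras via quiver representations}, Mosc. Math. J. \textbf{6} (2006), 411--429.

\bibitem{DK1} P. Di Francesco and R. Kedem, \emph{$Q$-system cluster algebras, paths and total positivity}, SIGMA \textbf{6} (2010), Paper 014; arXiv:0906.3421.

\bibitem{DK2} P. Di Francesco and R. Kedem, \emph{Discrete non-commutative integrability: the proof of a conjecture by M. Kontsevich}, Int. Math. Res. Not. (2010), 4042--4063; arXiv:0909.0615.

\bibitem{FZ} S. Fomin and A. Zelevinsky, \emph{Cluster algebras I: Foundations}, J. Amer. Math. Soc. \textbf{15} (2002), 497--529.

\bibitem{J} W. Jockusch, \emph{Perfect matchings and perfect squares}, J. Combin. Theory Ser. A \textbf{67} (1994), 100--115.

\bibitem{LS} K. Lee and R. Schiffler, \emph{Positivity for cluster algebras}, Ann. of Math. \textbf{182} (2015), 73--125.

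\bibitem{MP} G. Musiker and J. Propp, \emph{Combinatorial interpretations for rank-two cluster algebras of affine type}, Electron. J. Combin. \textbf{14} (2007), R15; arXiv:math/0602408.

\bibitem{MSW} G. Musiker, R. Schiffler and L. Williams, \emph{Bases for cluster algebras from surfaces}, Compos. Math. \textbf{149} (2013), 217--263; arXiv:1110.4364.

\bibitem{SZ} P. Sherman and A. Zelevinsky, \emph{Positivity and canonical bases in rank 2 cluster algebras of finite and affine types}, Mosc. Math. J. \textbf{4} (2004), 947--974.

\bibitem{St} R. P. Stanley, \emph{Enumerative Combinatorics}, Vol. 1, 2nd ed., Cambridge University Press, 2012.

\bibitem{Z} A. Zelevinsky, \emph{Semicanonical basis generators of the cluster algebra of type $A_1^{(1)}$}, Electron. J. Combin. \textbf{14} (2007), N4; arXiv:math/0606775.

\end{thebibliography}

\end{document}
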